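# Connecting orbits for the one-dimensional $p$-Laplace equation without the Conley index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ćwiszewski and Maciejewski proved that the Dirichlet problem for $u_t=(|u_x|^{p-2}u_x)_x+f(x,u)$ has an orbit joining $0$ to a nonzero equilibrium if $f(x,s)/(|s|^{p-2}s)$ crosses an eigenvalue between $s=0$ and $|s|=\infty$. We give a short proof, at fixed $p$, by a single linking argument. The quotient need not have limits, and the orbit converges in $W^{1,p}_0$.

## 1. Introduction

Fix $p\ge2$ and $l>0$. Write $\phi(s)=|s|^{p-2}s$ and $\Delta_pu=(\phi(u'))'$. Let $X=W_0^{1,p}(0,l)$, with norm $\|u\|=\|u'\|_p$. Let $\lambda_1<\lambda_2<\cdots$ be the Dirichlet eigenvalues of $-\Delta_pu=\lambda\phi(u)$, and put $\lambda_0=-\infty$.

A *nonlinearity* is a continuous $g:[0,l]\times\mathbb R\to\mathbb R$ that is Lipschitz in its second variable on bounded sets, uniformly in the first. We write $g(u)$ for $g(\cdot,u(\cdot))$ and consider
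$$\dot u=\Delta_pu+g(u).\tag{$P_g$}$$
A *solution* on an interval $I$ is a map $u:I\to X$ that satisfies $(P_g)$ in $L^2$ for a.e. $t$ and, on each compact interval $I'\subset I$, is bounded and belongs to $H^1(I';L^2)$. "Bounded" refers to the norm of $X$. An *equilibrium* is a constant solution. We write $a\prec b$ if $a\le b$ a.e. and $a<b$ on a set of positive measure.

**Theorem.** *Let $f$ be a nonlinearity with $f(x,0)=0$. For $i\in\{0,\infty\}$, suppose there are an integer $k_i\ge0$ and bounded measurable functions $a_i,b_i$ with $\lambda_{k_i}\prec a_i\le b_i\prec\lambda_{k_i+1}$ and*
$$\sup_x\ \operatorname{dist}\Big(\frac{f(x,s)}{\phi(s)},\,[a_i(x),b_i(x)]\Big)\to0\qquad\text{as }|s|\to i.\tag{H}$$
*If $k_0\ne k_\infty$, then $(P_f)$ has a nonzero equilibrium $\bar u\in C^1[0,l]$ and a bounded solution $u:\mathbb R\to X$ such that, for some sign $\sigma\in\{\pm1\}$,*
$$u(t)\to0\ \text{ as }\sigma t\to-\infty,\qquad u(t_j)\to\bar u\ \text{ for some sequence with }\sigma t_j\to+\infty .$$
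*Both limits hold in $X$, hence uniformly on $[0,l]$. Moreover, $u$ is an integral solution in $C_0(0,l)$, as defined in [5].*

### Previous results

Theorem 1.1 of Ćwiszewski and Maciejewski [5] is the case $p>2$ and $a_i=b_i=f_i'\in C[0,l]$, with uniform convergence. Theirs is the only proof of the connecting orbit that I know. It follows the Conley index method developed for $p=2$ by Amann and Zehnder [1] and Rybakowski [14]. Under related crossing conditions, stationary solutions have also been found by shooting [13] and by Morse theory [4]. Those arguments do not produce an orbit.

### What is new

The main contribution is the proof. The proof in [5] needs:

- Rybakowski's index, with its continuation theorem and its theory of irreducible sets;
- nonlinear semigroups in both $C_0$ and $L^2$, with smoothing estimates;
- a deformation of $p$ to $2$, based on graph convergence, the Trotter–Kato theorem, and compactness uniform in $p$.

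We use none of these, and quote no result of [5]. Our inputs are the generalized sine, Brezis's existence theorem in $L^2$, and elementary singular homology. The weaker hypothesis (H) and the stronger convergence come from the same argument.

The plan is to replace $f$ by $f_n$, an exact multiple of $\phi$ for $|s|\le1/n$ and for $|s|\ge2n$. The energy is then explicit enough near zero and near infinity to be analysed directly (§5). Linking gives a bounded half-orbit with an endpoint within $1/n$ of zero (§6). A limit of time shifts of these half-orbits is the connecting orbit (§7).

Several ideas are borrowed. The deformation in §5 is Morse's broken-geodesic construction [12, §16]. Spans of arches are familiar from the minimax description of the eigenvalues; compare [9]. The geometry in §6 is local linking [3, 11]. Li, Shi and Song [10] use linking to find invariant sets of semiflows without the Conley index. For making a functional homogeneous near zero and infinity, compare [6].

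## 2. Standard facts

Define the energies
$$J_g(u)=\frac1p\|u\|^p-\int_0^l\!\int_0^{u(x)}g(x,s)\,ds\,dx,\qquad Q_\mu(u)=\frac1p\big(\|u\|^p-\mu\|u\|_p^p\big).$$
We quote two textbook results.

**(F1) The generalized sine** ([8, Ch. 1], [7]). For $\mu>0$, initial value problems for $-\Delta_py=\mu\phi(y)$ are uniquely solvable. The solutions are $\alpha S(\cdot+\theta)$ with $\alpha,\theta\in\mathbb R$. Here $S\in C^1(\mathbb R)$, $S(0)=0$, $S>0$ on $(0,\ell)$, $S(\cdot+\ell)=-S$, and $\ell=\ell(\mu)$ is a constant times $\mu^{-1/p}$. Thus $\ell(\lambda_j)=l/j$. Functions vanishing at the ends of an interval of length $\ell(\mu)$ satisfy $\int|y'|^p\ge\mu\int|y|^p$ there, with equality for an arch of $S$.

**(F2) Brezis's theorem** ([2, Lemme 3.1, Théorèmes 3.4 and 3.6], applied to the convex functional $\frac1p\|u\|^p$ on $L^2$, extended by $+\infty$ outside $X$). For $u_0\in X$ and $h\in L^2(0,T;L^2)$, the problem $\dot u=\Delta_pu+h$, $u(0)=u_0$, has a unique solution $u\in H^1(0,T;L^2)$. The function $\frac1p\|u(t)\|^p$ is absolutely continuous, with derivative $(h-\dot u,\dot u)_{L^2}$. Two such solutions satisfy
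$$\|u(t)-\tilde u(t)\|_2\le\|u_0-\tilde u_0\|_2+\int_0^t\|h-\tilde h\|_2 .$$

We also use two elementary observations.

**(F3)** If $u_j\rightharpoonup u$ in $X$, then $u_j\to u$ uniformly, so $J_g(u)\le\liminf J_g(u_j)$. If also $\limsup J_g(u_j)\le J_g(u)$, then $\|u_j\|\to\|u\|$, so $u_j\to u$ in $X$ by uniform convexity.

**(F4)** If $u_j\in X$ and $\Delta_pu_j$ is bounded in $L^2$, then along a subsequence $u_j\to u$ in $C^1[0,l]$ and $\Delta_pu_j\rightharpoonup\Delta_pu$ in $L^2$. Indeed, $\phi(u_j')\in H^1$ has a zero by Rolle's theorem, so it is bounded in $H^1$. In particular, equilibria lie in $C^1[0,l]$.

Finally, for $u\in X$,
$$\|u\|_\infty^2\le2\int_0^l|uu'|\le C\|u\|_2\|u\|.\tag{1}$$

## 3. The flow

**Lemma 1.** *Let $g$ be a nonlinearity.*

*(a) The solutions of $(P_g)$ form a continuous local semiflow $\Phi_t$ on $X$, in which bounded orbits exist for all $t\ge0$. They satisfy*
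$$J_g(u(s))-J_g(u(t))=\int_s^t\|\dot u\|_2^2.\tag{2}$$

*(b) Let nonlinearities $g_j$ converge to $g$ uniformly on bounded sets. Let $u_j$ be uniformly bounded solutions of $(P_{g_j})$ on closed intervals $I_j$, extended to $\mathbb R$ by their endpoint values. A subsequence converges locally uniformly in $(t,x)$ to a bounded $u:\mathbb R\to X$ with $\dot u\in L^2(\mathbb R;L^2)$. The limit solves $(P_g)$ on every compact interval contained in all but finitely many $I_j$.*

*(c) Let $u$ be a bounded solution on a half-line, and let $t_j$ tend to its infinite end. Then a subsequence of $u(t_j)$ converges in $X$ to an equilibrium.*

*Proof.* (a) First truncate $g$, making it constant in $s$ for $s\ge L$ and for $s\le -L$. Then $u\mapsto g(u)$ is Lipschitz on $L^2$ and is the gradient of the integral in $J_g$. By (F2), the contraction principle and Gronwall's inequality, solutions exist for all $t\ge0$, are unique, satisfy (2), and depend continuously on their data in $C([0,T];L^2)$.

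Let $u_j(0)\to u(0)$ in $X$ and $t_j\to t$. By (2), $u_j(t_j)$ is bounded in $X$ and $\dot u_j$ is bounded in $L^2(0,T;L^2)$. They therefore converge weakly to $u(t)$ and $\dot u$. Hence
$$\limsup J_g(u_j(t_j))\le J_g(u(0))-\int_0^t\|\dot u\|_2^2=J_g(u(t)),$$
and $u_j(t_j)\to u(t)$ in $X$ by (F3). The truncation has no effect while $\|u\|_\infty<L$, and $L$ is arbitrary. This proves (a).

(b) By (2), $\dot u_j$ is bounded in $L^2(\mathbb R;L^2)$. By (1), the $u_j$ are equicontinuous as maps into $C[0,l]$, where their values lie in a compact set. Apply the Arzelà–Ascoli theorem. Since $g_j(u_j)\to g(u)$ locally uniformly, the estimate in (F2) identifies the limit as the solution with forcing $h=g(u)$.

(c) By (2), $J_g(u(t))$ has a finite limit $J_*$ at the infinite end, and $\varepsilon_j^2=\int_{t_j}^{t_j+1}\|\dot u\|_2^2\to0$. Choose $s_j\in[t_j,t_j+1]$ at which the equation holds and $\|\dot u(s_j)\|_2\le\varepsilon_j$. By (F4), a subsequence of $u(s_j)$ converges in $C^1$ to an equilibrium $e$, and $J_g(e)=J_*$. Since $\|u(t_j)-u(s_j)\|_2\le\varepsilon_j$, we have $u(t_j)\rightharpoonup e$ in $X$. Apply (F3). ∎

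## 4. Nonresonance and uniform bounds

The next lemma is a classical Sturm comparison statement; compare [7].

**Lemma 2.** *If $c\in L^\infty$ and $\lambda_k\prec c\prec\lambda_{k+1}$, then $-\Delta_pv=c\,\phi(v)$ has no solution $v\in X\setminus\{0\}$.*

*Proof.* Let $v\neq0$ be a solution for any $c\in L^\infty$, and put $q=p/(p-1)$. The function $E=|v|^p+|\phi(v')|^q$ satisfies $|E'|=|(p-qc)\phi(v)v'|\le CE$, so it never vanishes. Thus the zeros of $v$ are simple, and $v$ has a finite number $N\ge1$ of nodal intervals.

On each of them, $w=-\phi(v'/v)$ runs from $-\infty$ to $+\infty$ and satisfies $w'=c+(p-1)|w|^q$. Hence, for every $\lambda>0$,
$$N\int_{\mathbb R}\frac{d\xi}{\lambda+(p-1)|\xi|^q}=\int_0^l\frac{c+(p-1)|w|^q}{\lambda+(p-1)|w|^q}\,dx .$$
Applied to the $j$-th eigenfunction, this shows that the integral on the left equals $l/j$ when $\lambda=\lambda_j$.

For $c$ as in the lemma, $\lambda=\lambda_{k+1}$ gives $N<k+1$. Also $N>k$: this is trivial for $k=0$, and otherwise follows on taking $\lambda=\lambda_k$. This is a contradiction. ∎

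Fix positive numbers $\mu_i\in(\lambda_{k_i},\lambda_{k_i+1})$. Replacing $a_i$ by $\min(a_i,\mu_i)$ and $b_i$ by $\max(b_i,\mu_i)$, we may assume $a_i\le\mu_i\le b_i$. Let $\chi:\mathbb R\to[0,1]$ be Lipschitz, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. For $n\ge2$, define the convex combination
$$f_n(x,s)=\chi(ns)\,\mu_0\phi(s)+\big(\chi(s/n)-\chi(ns)\big)f(x,s)+\big(1-\chi(s/n)\big)\mu_\infty\phi(s).$$
Then $f_n=\mu_0\phi$ for $|s|\le1/n$, $f_n=\mu_\infty\phi$ for $|s|\ge2n$, and $f_n\to f$ uniformly on bounded sets.

The third term vanishes for $|s|\le1$ and the first for $|s|\ge1$. So (H) holds uniformly over the family $\mathcal F=\{f,f_2,f_3,\dots\}$. Also $|g(x,s)|\le C|s|^{p-1}$ for all $g\in\mathcal F$, with one constant $C$.

**Lemma 3.** *The following hold for $g\in\mathcal F$, with positive constants $r,R,M'$ independent of $g$.*

*(a) Every nonzero equilibrium $e$ of $(P_g)$ has $\|e\|_\infty>r$.*

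*(b) If $u\in X$ and $\|\Delta_pu+g(u)\|_2\le1$, then $\|u\|\le R$.*

*(c) For each $M$ there is $M'$ such that, if a solution has $|J_g(u(t))|\le M$ for all $t$ and $\|u(t_0)\|_2\le M$ for some $t_0$, then $\|u(t)\|\le M'$ for all $t$.*

*Proof.* If (a) fails, take counterexamples $(g_j,u_j)$ with $\|u_j\|_\infty\to0$, and put $i=0$. If (b) fails, take counterexamples with $\|u_j\|\to\infty$, and put $i=\infty$. Let $v_j=u_j/\|u_j\|$ and $c_j=g_j(u_j)/\phi(u_j)$, with $c_j=0$ where $u_j=0$. The $c_j$ are bounded in $L^\infty$, and in both cases
$$\Delta_pv_j+c_j\phi(v_j)\to0\quad\text{in }L^2.$$
Along a subsequence, $c_j\to c$ weak-$*$ and, by (F4), $v_j\to v$ in $C^1$. Then $\|v\|=1$ and $-\Delta_pv=c\,\phi(v)$.

Where $v(x)\ne0$, the numbers $|u_j(x)|$ are eventually nonzero and tend to $i$. So (H) gives $a_i\le c\le b_i$ a.e. on $\{v\ne0\}$. Redefining $c=a_i$ on $\{v=0\}$, we contradict Lemma 2.

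For (c), choose $R_1\ge M$ so that $\|w\|\le R$ implies $\|w\|_2\le R_1$. By (b), $\|\dot u\|_2\le\|\dot u\|_2^2$ at almost every time at which $\|u\|_2>R_1$. So, by (2), the function $(\|u(t)\|_2-R_1)^+$ has total variation at most $2M$. It vanishes at $t_0$, so $\|u\|_2\le R_1+2M$. Now (1) gives
$$\tfrac1p\|u\|^p\le M+C\|u\|_\infty^p\le M+C'(R_1+2M)^{p/2}\|u\|^{p/2},$$
which bounds $\|u\|$. ∎

## 5. The homogeneous energy

Below, $H_m$ denotes singular homology with integer coefficients.

**Lemma 4.** *Let $\mu>0$, $\lambda_k<\mu<\lambda_{k+1}$ and $Q=Q_\mu$.*

*(a) There is a splitting $X=V\oplus W$, with $\dim V=k$ and $W$ closed, such that $Q<0$ on $V\setminus\{0\}$ and $Q>0$ on $W\setminus\{0\}$.*

*(b) $H_m(X,\{Q<-\gamma\})=0$ for all $\gamma>0$ and $m\ne k$.*

*Proof.* (a) Put $\delta=l/(k+1)$ and
$$W=\{w\in X:\ w(\delta)=w(2\delta)=\dots=w(k\delta)=0\}.$$
By (F1), $\|w\|^p\ge\lambda_{k+1}\|w\|_p^p$ on $W$. Let $V$ be spanned by the $k$ arches of the $k$-th eigenfunction, each extended by zero ($V=\{0\}$ if $k=0$). Then $\|v\|^p=\lambda_k\|v\|_p^p$ on $V\setminus\{0\}$. The point $j\delta$ lies in $((j-1)l/k,\,jl/k)$, where the $j$-th arch is nonzero and the others vanish. Hence $X=V\oplus W$.

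(b) For $0\le s\le\delta$, put $U_s=\bigcup_{j=0}^k(j\delta,j\delta+s)$. Let $W_s\subset W$ consist of the functions vanishing outside $U_s$. We claim that $Q$ has a unique minimizer $P_su$ on $u+W_s$, and that $P_su$ is continuous in $(s,u)$.

*Existence.* For $w\in W$ with $\|w\|\ge\|u\|$,
$$pQ(u+w)\ge(\|w\|-\|u\|)^p-\mu\big(\lambda_{k+1}^{-1/p}\|w\|+\|u\|_p\big)^p .$$
So $Q$ is coercive on $u+W$, uniformly for bounded $u$. By (F3), a minimizer exists.

*Uniqueness.* A minimizer solves $-\Delta_py=\mu\phi(y)$ on each component of $U_s$. It suffices to show that a solution $y=\alpha S(\cdot+\theta)$ is determined by $y(0)$ and $y(s)$ when $0<s\le\delta<\ell(\mu)$.

If $y(0)=0$, then $y=y(s)S/S(s)$. Otherwise take $\theta\in(0,\ell)$, so that $y(s)/y(0)=S(s+\theta)/S(\theta)$. If the $\theta$-derivative of this ratio vanished at some point, then $S(s+\cdot)$ and a multiple of $S$ would have the same Cauchy data there. They would coincide, contradicting $S(s)\ne0=S(0)$. So the ratio is strictly monotone. This determines $\theta$, and then $\alpha$.

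*Continuity.* Let $(s_j,u_j)\to(s,u)$ and $v_j=P_{s_j}u_j$. By coercivity, $v_j$ is bounded. Consider any subsequence with $v_j\rightharpoonup v$. Uniform convergence gives $v\in u+W_s$. Each $w\in C_c^\infty(U_s)$ lies in $W_{s_j}$ for large $j$, so $\limsup Q(v_j)\le Q(u+w)$. By density, $\limsup Q(v_j)\le Q(P_su)$. Now (F3) and uniqueness give $v=P_su$ and $v_j\to v$ in $X$. The claim is proved.

Let $\pi:X\to V$ be the projection along $W$, and let $\Omega=\{Q<0\}$. By (a), $V\setminus\{0\}\subset\Omega$ and $\pi(\Omega)\subset V\setminus\{0\}$. The maps $P_s$ do not increase $Q$, so they map $\Omega$ into itself. Moreover,
$$\pi P_\delta=\mathrm{id}\ \text{ on }V\setminus\{0\},\qquad P_\delta\pi=P_\delta\simeq P_0=\mathrm{id}\ \text{ on }\Omega .$$
So $\Omega$ is homotopy equivalent to $V\setminus\{0\}$. By homogeneity, $\Omega$ and $\{Q<-\gamma\}$ are both homeomorphic to $\{Q=-1\}\times\mathbb R$. Since $X$ and $V$ are contractible,
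$$H_m(X,\{Q<-\gamma\})\cong H_m(V,V\setminus\{0\})=0\qquad(m\ne k).\qquad∎$$

## 6. Linking

**Proposition 5.** *For each $n\ge2$ there are a sign $\sigma$ and a bounded solution $v$ of $(P_{f_n})$ on the half-line $\{\sigma t\ge0\}$ such that $\|v(0)\|_\infty\le1/n$ and $\sigma J_{f_n}(v(0))<0$.*

*Proof.* Write $J=J_{f_n}$, $\rho=1/n$ and $k=k_0$.

**Step 1: the stopped flow.** The difference $J-Q_{\mu_\infty}$ is bounded on $X$. By Lemma 3(b), $J$ is bounded on the equilibria. Choose $\gamma>\sup|J-Q_{\mu_\infty}|$ so that all equilibria have $J>-2\gamma$. Put $A=\{Q_{\mu_\infty}<-\gamma\}$. Then
$$\{J\le-2\gamma\}\subset A\subset\{J<0\},\qquad H_k(X,A)=0.\tag{3}$$
The last equality follows from Lemma 4(b), because $k_0\ne k_\infty$.

Let $\tau(u)\in[0,\infty]$ be the first time at which $J(\Phi_tu)\le-2\gamma$, with $\tau(u)=\infty$ if there is none. In the latter case the orbit is bounded by Lemma 3(c), so it exists for all $t\ge0$.

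The function $\tau$ is continuous. Indeed, $\tau(u)>t$ means that $\Phi_tu$ exists and has energy $>-2\gamma$. Since $J$ strictly decreases along orbits in $\{J\le-2\gamma\}$, the inequality $\tau(u)<t$ means that for some $s<t$, $\Phi_su$ exists and has energy $<-2\gamma$. Both conditions are open. Thus
$$\Psi_tu=\Phi_{\min(t,\tau(u))}u$$
is a continuous global semiflow on $X$ that does not increase $J$.

**Step 2: a nonzero homology class.** Take the splitting $X=V\oplus W$ of Lemma 4(a) for $\mu_0$, with projection $\pi:X\to V$. Put
$$D=\{v\in V:\|v\|_\infty\le\rho/2\},\qquad \Gamma=\{w\in W:\|w\|_\infty\le\rho\},\qquad\Sigma=\{w\in W:\|w\|_\infty=\rho\}.$$
Let $\partial D$ be the boundary of $D$ in $V$, which is empty if $k=0$. Since $J=Q_{\mu_0}$ where $\|u\|_\infty\le\rho$,
$$J\le0\text{ on }D,\qquad J>0\text{ on }\Sigma,\qquad J<0\text{ on }\partial D,\qquad J\ge0\text{ on }\Gamma.\tag{4}$$

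Let the chain $d$ represent a generator of $H_k(D,\partial D)$, and let $B=\{u\in X:\|u\|_\infty<\rho\}$. The class of $d$ in $H_k(B,B\setminus W)$ is nonzero, because $\pi$ maps it to a generator of $H_k(V,V\setminus\{0\})$. The open sets $B$ and $X\setminus\Gamma$ have union $X\setminus\Sigma$ and intersection $B\setminus W$. By excision, $[d]\ne0$ in $H_k(X\setminus\Sigma,X\setminus\Gamma)$.

By (4), every $\Psi_t$ maps $(D,\partial D)$ into $(X\setminus\Sigma,X\setminus\Gamma)$. Homotopy invariance gives
$$[\Psi_td]\ne0\quad\text{in }H_k(X\setminus\Sigma,X\setminus\Gamma)\quad\text{for all }t\ge0.\tag{5}$$

**Step 3: the alternative.** If $\tau=\infty$ at some point of $\partial D$, its forward orbit is the required solution, with $\sigma=1$.

Otherwise, by compactness, $\tau\le T<\infty$ on $\partial D$, so $\Psi_T(\partial D)\subset A$. By (3), $\Psi_Td=\partial\beta+\alpha$ for a chain $\beta$ in $X$ and a chain $\alpha$ in $A$. Let $K$ be the compact support of $\beta$. For each $j\in\mathbb N$,
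$$\Psi_{T+j}\,d=\partial\Psi_j\beta+\Psi_j\alpha,$$
and $\Psi_j\alpha$ lies in $\{J<0\}\subset X\setminus\Gamma$. So (5) forces $\Psi_j(K)$ to meet $\Sigma$. Choose $u_j\in K$ with $\Psi_ju_j\in\Sigma$.

Up to time $j$, the orbit of $u_j$ has energy in $(0,\max_KJ]$, so it has not been stopped. Hence $v_j(t)=\Phi_{j+t}u_j$ is a solution on $[-j,0]$. These solutions are uniformly bounded by Lemma 3(c). By Lemma 1(b), a subsequence converges to a bounded solution $v$ on $(-\infty,0]$. The conditions defining $\Sigma$ pass to uniform limits, so $v(0)\in\Sigma$ and $J(v(0))>0$. This is the required solution, with $\sigma=-1$. ∎

## 7. Proof of the theorem

Let $v_n$ be given by Proposition 5. Pass to a subsequence on which $\sigma$ is constant.

**Uniform bounds.** By Lemma 1(c), $v_n$ accumulates at an equilibrium $e_n$ of $(P_{f_n})$ as $\sigma t\to+\infty$. Since $\sigma J_{f_n}(v_n(0))<0$, (2) shows that $J_{f_n}(e_n)\ne0$ and that the energy along $v_n$ lies between $0$ and $J_{f_n}(e_n)$. By Lemma 3(a) and (b),
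$$\|e_n\|_\infty>r,\qquad\|e_n\|\le R.$$
So the energies are bounded independently of $n$. By Lemma 3(c), the $v_n$ are uniformly bounded.

**Shifting.** For $n>1/r$, let $T_n>0$ be the least number with $\|v_n(\sigma T_n)\|_\infty=r$. We may assume $T_n\to T\in[0,\infty]$. Put $u_n(t)=v_n(t+\sigma T_n)$ for $\sigma t\ge-T_n$, and $u_n(t)=v_n(0)$ for all other $t$.

By Lemma 1(b), a subsequence converges to a bounded $u:\mathbb R\to X$ with $\dot u\in L^2(\mathbb R;L^2)$, which solves $(P_f)$ on $\{\sigma t>-T\}$. On the possibly empty set $\{\sigma t<-T\}$ we have $u=0$, because $\|v_n(0)\|_\infty\le1/n$. Thus $(P_f)$ holds for a.e. $t$, and $u$ is a solution on $\mathbb R$. By construction,
$$\|u(0)\|_\infty=r,\qquad\|u(t)\|_\infty\le r\quad\text{for }\sigma t\le0 .$$

**The two ends.** By Lemma 1(c) and Lemma 3(a), every sequence with $\sigma t_j\to-\infty$ has a subsequence along which $u(t_j)\to0$ in $X$. So $u(t)\to0$ in $X$, and $J_f(u(t))\to0$, as $\sigma t\to-\infty$.

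Since $u$ is not constant, (2) shows that the energy has a nonzero limit as $\sigma t\to+\infty$. Lemma 1(c) gives a sequence with $\sigma t_j\to+\infty$ and an equilibrium $\bar u$ such that $u(t_j)\to\bar u$ in $X$. Then $J_f(\bar u)\ne0$, so $\bar u\ne0$. By (F4), $\bar u\in C^1[0,l]$.

**The notion of solution in [5].** It remains to check that $u$ is an integral solution in the space $C_0(0,l)$ of continuous functions vanishing at $0$ and $l$. By Lemma 1(a), $u$ is continuous into this space. Let $v\in X$ with $\Delta_pv\in C_0(0,l)$, and put $z=u-v$ and $y=f(u)+\Delta_pv$. The defining inequality is
$$\|z(t)\|_\infty\le\|z(s)\|_\infty+\int_s^t\inf_{\varepsilon>0}\frac{\|z+\varepsilon y\|_\infty-\|z\|_\infty}{\varepsilon}\qquad(s<t).\tag{6}$$

The functionals $N_m(z)=\frac1m\log\int_0^l\cosh(mz)\,dx$ are convex by Hölder's inequality. As $m\to\infty$ they tend to $\|z\|_\infty$, boundedly on bounded sets. We have $\dot z=\Delta_pu-\Delta_pv+y$ and
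$$\int_0^l\sinh(mz)(\Delta_pu-\Delta_pv)=-m\int_0^l\cosh(mz)\,(u'-v')\big(\phi(u')-\phi(v')\big)\le0 .$$
Hence, for a.e. time,
$$\frac d{dt}N_m(z)\le N_m'(z)y\le\frac{N_m(z+\varepsilon y)-N_m(z)}\varepsilon .$$
Integrate over $[s,t]$, let $m\to\infty$, and then let $\varepsilon\downarrow0$. Dominated convergence gives (6). ∎

## References

1. H. Amann, E. Zehnder, Nontrivial solutions for a class of nonresonance problems and applications to nonlinear differential equations, *Ann. Scuola Norm. Sup. Pisa* 7 (1980), 539–603.
2. H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.
3. H. Brezis, L. Nirenberg, Remarks on finding critical points, *Comm. Pure Appl. Math.* 44 (1991), 939–963.
4. S. Cingolani, M. Degiovanni, G. Vannella, Amann–Zehnder type results for $p$-Laplace problems, *Ann. Mat. Pura Appl.* 197 (2018), 605–640.
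5. A. Ćwiszewski, M. Maciejewski, Stationary solutions and connecting orbits for $p$-Laplace equation, arXiv:1603.06718.
6. E. N. Dancer, K. Perera, Some remarks on the Fučík spectrum of the $p$-Laplacian and critical groups, *J. Math. Anal. Appl.* 254 (2001), 164–177.
7. M. del Pino, M. Elgueta, R. Manásevich, A homotopic deformation along $p$ of a Leray–Schauder degree result and existence for $(|u'|^{p-2}u')'+f(t,u)=0$, $u(0)=u(T)=0$, $p>1$, *J. Differential Equations* 80 (1989), 1–13.
8. O. Došlý, P. Řehák, *Half-Linear Differential Equations*, Elsevier, 2005.
9. P. Drábek, S. B. Robinson, Resonance problems for the one-dimensional $p$-Laplacian, *Proc. Amer. Math. Soc.* 128 (2000), 755–765.
10. D. Li, G. Shi, X. Song, A linking theory for dynamical systems with applications to PDEs, arXiv:1312.1868.
11. J. Q. Liu, The Morse index of a saddle point, *Systems Sci. Math. Sci.* 2 (1989), 32–39.
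12. J. Milnor, *Morse Theory*, Princeton University Press, 1963.
13. Y. Naito, S. Tanaka, Sharp conditions for the existence of sign-changing solutions to equations involving the one-dimensional $p$-Laplacian, *Nonlinear Anal.* 69 (2008), 3070–3083.
14. K. P. Rybakowski, *The Homotopy Index and Partial Differential Equations*, Springer, 1987.
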